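\documentclass[a4paper,10pt,twocolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Rerouting Exponents of the Shortest Path on a Critical Directed Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flipping one bond of the shortest path across a randomly directed square lattice produces a detour whose extra length and enclosed area follow power laws. Their exponents $\alpha$ and $\beta$ have so far only been measured. We prove that, at every lattice size, this perturbation has exactly the same statistics as closing a bond of the shortest path in critical bond percolation. Assuming only that the shortest-path dimension $d_{min}$ and the red-bond dimension $1/\nu$ of percolation exist, we then prove that $\alpha=2-1/(\nu d_{min})$ and $\beta=1+(d_{min}-1/\nu)/2$. The accepted values of these dimensions give $\alpha=1.33674(1)$ and $\beta=1.19039(1)$.
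\end{abstract}

\maketitle

\section{Introduction}

Percolation with one-way bonds goes back to Broadbent and Hammersley and to Redner's resistor-diode networks \cite{broadbent,redner}. If each bond of the square lattice points either way with probability $1/2$, the set reached from a given site is distributed as a critical bond percolation cluster \cite{mcdiarmid,zhoub}. The two models nevertheless differ. Strongly connected clusters, for example, have exponents of their own \cite{noronha}.

The shortest path across a critical lattice of side $L$ has length $l\sim L^{d_{min}}$, with $d_{min}=1.13077(2)$ \cite{zhou}. The red bonds, whose removal destroys the connection, have dimension $1/\nu=3/4$ \cite{coniglio,smirnov}.

Hillebrand, Lukovi\'c and Herrmann \cite{hlh} flipped a random bond of the shortest directed path. They measured the increase $\Delta l$ in length and the area $A$ between the old and the new path, and found $p(\Delta l)\sim\Delta l^{-\alpha}$ and $p(A)\sim A^{-\beta}$ with $\alpha=1.36\pm0.01$ and $\beta=1.186\pm0.001$. Gschwend and Herrmann \cite{gh} obtained $1.38\pm0.03$ and $1.186\pm0.008$ by blocking sites in ordinary percolation. They also noted that the mean spacing of red bonds along the path is $L^{d_{min}-1/\nu}$, which is the closest theoretical statement we know of. Here we derive both exponents:
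\begin{equation}\label{main}
\alpha=2-\frac{y}{d},\qquad \beta=1+\frac{d-y}{2},
\end{equation}
where $d=d_{min}$ and $y=1/\nu$.

We consider an $L\times L$ square $\Lambda$ with free sides, conditioned to have a path from the top row to the bottom row. A shortest path $\gamma$ is chosen at random, and a uniformly chosen bond $e$ of $\gamma$ is flipped. If no path remains, $\Delta l=\infty$. Otherwise, take a new shortest path. It can be replaced by $\gamma$ up to its last visit to the part of $\gamma$ before $e$, and again from its first visit to the part after $e$. This increases neither its length nor the area. We therefore take the new path to make a single detour, and write $b$ for the number of bonds of $\gamma$ that it bypasses. It may be selected by any rule that depends only on $\gamma$, $e$ and the set of new shortest paths, such as the minimal-area rule of Ref.~\cite{hlh}. As there, the outcome is called convergent if the two paths share both ends, and divergent otherwise.

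Our only assumption is that $d$ and $y$ exist for ordinary bond percolation at $p=1/2$. Let $\pi(n)$ be the probability that four arms, alternately open and closed (dual), lead from a given bond to distance $n$.

\emph{Assumption (H). There are $d\ge1$ and $0<y<1$ such that $\pi(n)=n^{y-2+o(1)}$ and such that, for every $\epsilon>0$, the following holds in an $n\times n$ square with probability tending to one. Any two connected sites are joined by an open path of at most $n^{d+\epsilon}$ steps, and every open path of diameter at least $n/10$ has at least $n^{d-\epsilon}$ steps.}

This assumption does not refer to perturbations. For site percolation on the triangular lattice, $y=3/4$ is a theorem \cite{smirnov}, and the existence of $d$ was recently proved through the scaling limit of the chemical distance \cite{dmmy}. The authors of Ref.~\cite{dmmy} remark that their result would extend to other lattices given convergence to SLE$_6$ and CLE$_6$, and that convergence has since been announced for the square lattice \cite{openai}. We have not carried out this transfer, so (H) remains an assumption here.

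\section{Change in path length}\label{sec:length}

We begin by removing the directions from the problem. This step does not use (H).

\emph{For every $L$, the old path, the chosen bond and the new path have the same joint distribution as in bond percolation at $p=1/2$, with flipping replaced by closing.}

The known equivalence \cite{mcdiarmid,zhoub} rests on the fact that a fire spreading from one source tests each bond in only one direction. This is not enough here, since the fires before and after the flip can cross a bond in opposite directions. We therefore burn from both sides.

Fix a candidate $\Gamma$ for the set of all old shortest paths. Fix a bond $e$ that one of them crosses from $x$ to $x'$, with $i$ steps before it and $j$ steps after it. Delete $e$. Burn forwards from the top for $i$ steps, then backwards from the bottom for $j$ steps, and then resume the forward fire. In each step the active fire tests the bonds between its front and the sites it has not yet burnt. Stop after the first step at which the two burnt sets intersect, or when nothing more can burn.

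Neither fire tests a bond in both directions. If the forward fire tested $z\to z'$ and the backward fire tested $z'\to z$, then both would have burnt $z$ before the later test, and we would already have stopped. So each bond is tested in at most one direction, and the record of the tests has the same distribution in both models.

This record determines the shortest length $l'$ without $e$, and all paths of that length, because these run through consecutive layers of the two fires. The set of old shortest paths can equal $\Gamma$ only if $l'\ge i+j+1$, the site $x$ is in forward layer $i$, the site $x'$ is in backward layer $j$, and the step $x\to x'$ is allowed. The last event is independent of the record and has probability $1/2$ in both models.

Under these conditions a path using $x'\to x$ has length at least $(l'-j)+1+(l'-i)\ge l'+2$. Hence flipping $e$ amounts to deleting it, as observed in Ref.~\cite{hlh}. The old shortest paths are the recorded paths to $x$ joined through $e$ to the recorded paths from $x'$, together with the new shortest paths if $l'=i+j+1$. Thus the probability that the old set is $\Gamma$ and the new set is any given $\Gamma'$ is the same in both models. This proves the statement, and from now on we work with bond percolation.

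Our result for the length is the following. \emph{Under (H), for every $\theta>0$ and uniformly in $1\le t\le L^{d-\theta}$,}
\begin{equation}\label{length}
\PP(\text{convergent},\ \Delta l\ge t)=t^{\,y/d-1}L^{o(1)}.
\end{equation}
Identifying the tail exponent with $1-\alpha$ gives the first relation in Eq.~(\ref{main}).

The picture behind Eq.~(\ref{length}) is that a piece of $\gamma$ of diameter $r$ has $r^d$ bonds, of which $r^y$ are red at scale $r$, and that avoiding one of these costs about $r^d$ steps. This picture is not a proof. The shortest path is selected by optimization and might avoid typical regions, and a large detour might have almost the same length as the piece it replaces. Section~\ref{sec:proof} deals with both problems.

We also prove there that, for $1\le t\le L^d$,
\begin{align}
\PP(\Delta l\ge t)&\le t^{\,y/d-1}L^{o(1)},\label{upl}\\
\PP(\Delta l<\infty,\ b\ge t)&\le t^{\,y/d-1}L^{o(1)}.\label{upb}
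\end{align}
In a divergent outcome, either $b\ge t$ or $e$ lies within $t$ steps of an end of $\gamma$. Taking $t=L^{d/2}$ shows that the outcome is convergent with probability tending to one, as extrapolated in Ref.~\cite{hlh}.

Summing the tails over $t$ gives, for convergent outcomes and $k\ge1$,
\begin{equation}
\langle\Delta l^k\rangle=L^{(k-1)d+y+o(1)}.
\end{equation}
The exponent of the mean is thus $1/\nu$, independently of $d_{min}$. The cutoff of the distribution is $L^{d}$, as proposed in Ref.~\cite{gh}, and not $L$ as in the data collapse of Ref.~\cite{hlh}.

\section{Area between the two paths}

In a convergent outcome the detour and the bypassed stretch form a simple loop of area $A$. \emph{Under (H), for every $\theta>0$ and uniformly in $1\le a\le L^{2-\theta}$,}
\begin{equation}\label{area}
\PP(\text{convergent},\ A\ge a)=a^{(y-d)/2}L^{o(1)}.
\end{equation}
This is the second relation in Eq.~(\ref{main}). With $y=3/4$, eliminating $d$ leaves a relation without free parameters,
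\begin{equation}
(2-\alpha)(8\beta-5)=3.
\end{equation}

Table~\ref{tab} compares Eq.~(\ref{main}) with the measurements. Our values differ from those of Ref.~\cite{hlh} by $1.7\%$ and $0.4\%$, in both cases more than the quoted error. Finite-size corrections are a plausible cause, but we have not tested this. Ref.~\cite{gh} quotes the directed-lattice area exponent as $1.189\pm0.001$, which is closer to our value.

\begin{table}[ht]
\caption{Measured and derived exponents. The errors in the last row come only from $d_{min}=1.13077(2)$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $\alpha$ & $\beta$\\ \hline
Flipped bond \cite{hlh} & $1.36(1)$ & $1.186(1)$\\
Blocked site \cite{gh} & $1.38(3)$ & $1.186(8)$\\
Eq.~(\ref{main}) & $1.33674(1)$ & $1.19039(1)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Exponent derivation}\label{sec:proof}

We first prove Eq.~(\ref{upl}) by counting red bonds. We then construct a local pattern, called a switch, in which one bond controls a large change of length, and show that no long path can avoid switches. Their random states rule out frequent near ties, which gives Eq.~(\ref{upb}). Their shortcuts give the lower bounds.

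\subsection{Notation and standard facts}

Distances are in the maximum norm, and $B(e,r)$ is the ball of radius $r$ around $e$. We regard $\Lambda$ as part of a configuration on the whole plane. An event is \emph{negligible} if its probability decays faster than any power of $L$. We write $X\lesssim Y$ if, for each $\epsilon>0$, $X\le L^\epsilon Y$ outside a negligible event. By a union bound, such estimates hold simultaneously for all squares in $\Lambda$ and for all configurations that differ from the given one in at most three bonds. Conditioning on a crossing of $\Lambda$ changes probabilities by a bounded factor. Constants $c,C>0$ do not depend on $L$.

Let $\pi(r,R)$ be the probability of four alternating arms from radius $r$ to radius $R$, with $\pi(0,R)=\pi(R)$ and $\pi(r,R)=1$ for $r\ge R$. Besides the Russo-Seymour-Welsh (RSW), Harris and van den Berg-Kesten (BK) inequalities \cite{grimmett}, we use three known facts.

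(F1) Up to constants, $\pi(r,R)=\pi(r,s)\pi(s,R)$ for $r\le s\le R$. Requiring the arms to end in prescribed, well separated zones, from which they can be prolonged, costs a constant factor. For $r\ge1$ we have $\pi(r,R)\ge c(r/R)^{2-c}$, and hence
\begin{equation}\label{sum}
\sum_{k\le R/r}k\,\pi(r,kr)\le C(R/r)^2\pi(r,R).
\end{equation}
Three alternating arms in a half-plane have probability at most $C(r/R)^2$ \cite{kesten,nolin}.

(F2) Explore the interfaces between open and closed clusters from one boundary of an annulus with radii $r$ and $2r$. The sides of those that cross it form a circuit of alternately open and closed paths, called faces, beyond which nothing has been revealed. The probability that two crossing interfaces end within $\kappa r$ of each other tends to zero with $\kappa$, uniformly in $r$. If no two do, the faces can be prolonged along disjoint corridors with probability at least $c(\kappa)$ \cite{kesten,gps13}.

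(F3) For every $\epsilon>0$ there is a $\lambda$ such that, for all large $r$, closing each bond independently with probability $\lambda/[r^2\pi(r)]$ yields a closed dual circuit between radii $2r$ and $3r$ with probability at least $1-\epsilon$ \cite{kesten,nolin}.

\subsection{Uniform bounds on lengths and red bonds}

For $s\le L/4$, call a bond $e$ \emph{$s$-red} if, in $\Lambda\cap B(e,s)$ with $e$ removed, both its ends are connected to distance $s$ but not to each other. We claim the following.

(A) Every open path of diameter $r$ has length $\gtrsim r^d$.

(B) Every shortest path within a square, between any two sites, has length $\lesssim r^d$, where $r$ is its diameter.

(C) Every square of side $s$ contains $\lesssim s^y$ bonds that are $s$-red.

For (A), tile the plane by squares of side $s=rL^{-\epsilon}$, where we may assume $s\ge L^\epsilon$. Call a square bad if an open path shorter than $s^{d-\epsilon}$ joins it to distance $s$. By (H) bad squares have vanishing density, and their dependence has finite range. By Peierls' counting argument, a chain of $cL^\epsilon$ bad squares is negligible. A path of diameter $r$ therefore leaves some square that is not bad, and (A) follows.

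For (B) and (C) we use a moment bound in the spirit of the Hoffmann-J{\o}rgensen inequality \cite{hj}. Attach to each dyadic square $Q$ of side $s$ a variable $0\le X(Q)\le Cs^2$ that depends only on bonds within distance $3s$ of $Q$. Suppose that $X(Q)$ is at most the sum of $X$ over the four quarters of $Q$, and that $\PP(X(Q)>s^z)\to0$ uniformly as $s\to\infty$, for some $z>0$. Then, for every $k>2/z$,
\begin{equation}\label{mom}
\mu(s):=\sup_Q\langle X(Q)^k\rangle=O(s^{zk}).
\end{equation}

To see this, divide a square of side $hs$ into $h^2$ squares with values $X_i$. Each $X_i$ is independent of all but $C_0$ of these values, so
\[
X\le C_0\max_iX_i+h^2\max_{i,j}\min(X_i,X_j),
\]
where the second maximum is over independent pairs. The $k$th moment of each minimum is at most $s^{zk}+\mu(s)\PP(X_j>s^z)$. Hence
\[
\mu(hs)\le\big[(2C_0)^kh^2+o(1)\big]\mu(s)+C_{h,k}\,s^{zk}.
\]
Choose $h$ with $(2C_0)^kh^2<h^{zk}/2$ and iterate to obtain Eq.~(\ref{mom}). Markov's inequality then gives $X(Q)\lesssim s^z$.

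For (B), fix an ambient square $\Lambda'$. Let $X(Q)$ be the largest number of sites of $Q$ on a shortest path in $\Lambda'$ of diameter at least $4s$, maximized also over the states of the bonds farther than $3s$ from $Q$. This variable is local and subadditive. If it is nonzero, take a square $Q^+\subset\Lambda'$ of side $3s$ containing the sites of $\Lambda'$ within distance $s$ of $Q$. Each counted site lies in a cluster of $Q^+$ that reaches distance $s$ from $Q$. By RSW and BK, the number of such clusters has an exponential tail. A shortest path has at most $D+1$ sites in a cluster of chemical diameter $D$. So (H) gives Eq.~(\ref{mom}) for every $z>d$, uniformly in $\Lambda'$. A path of diameter $r$ is covered by a bounded number of dyadic squares with $r/8<s\le r/4$, which proves (B).

For (C), let $X(Q)$ count the $s$-red bonds of $Q$. This is again local and subadditive. A bond at distance $h<s$ from $\partial\Lambda$ is $s$-red with probability at most $C\pi(h)(h/s)^2$, since it needs four arms up to distance $h$ and three half-plane arms beyond. Any other bond has probability at most $C\pi(s)$. By Eq.~(\ref{sum}), $\langle X(Q)\rangle\le Cs^2\pi(s)$. So Eq.~(\ref{mom}) holds for every $z>y$, which proves (C).

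These bounds have the following consequence.

(D) For $t\le L^d$, any $t$ consecutive bonds of $\gamma$ include $\lesssim t^{y/d}$ bonds with $\Delta l\ge t$.

Put $s=t^{1/d}L^{-\epsilon}$, where we may assume $s\ge1$. If the ends of $e$ stay connected in $\Lambda\cap B(e,s)$ when $e$ is closed, then $\Delta l<t$ by (B). Otherwise $e$ is $\min(s,h)$-red, where $h$ is its distance to the nearer end of $\gamma$. By (A), the stretch meets $\lesssim L^{2\epsilon}$ squares of side $s$. The bonds with $h<s$ are covered by a bounded number of squares of each smaller dyadic side. Applying (C) to all these squares gives (D).

By (A) and (B), $L^d\lesssim l\lesssim L^d$. Cutting $\gamma$ into stretches of $t$ bonds and applying (D) proves Eq.~(\ref{upl}).

\subsection{Switches}

The \emph{core} of the square $[-w,w]^2$ is $[-w/2,w/2]^2$. Prolonging the core to the sides of the square gives a horizontal and a vertical strip, whose parts outside the core are the four \emph{wings}. A bond in $[-w/4,w/4]^2$ is a \emph{gate} if it has open arms to the left and right sides within the horizontal strip, and closed arms to the top and bottom within the vertical strip.

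By (F1), a bond is a gate with probability at least $c\pi(w)$, and two bonds at distance $k$ are both gates with probability at most $C\pi(w)\pi(k)$. The second moment method and Eq.~(\ref{sum}) show that, with probability at least $c$, there are at least $N=\lceil cw^2\pi(w)\rceil$ closed gates. The same holds for open gates. Given the core, these events are increasing in the horizontal wings and decreasing in the vertical wings. A transverse crossing of a wing meets every arm through it. By RSW and Harris, all the arms can therefore be joined to paths in outside corridors at a constant cost.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray] (-4,-4) rectangle (4,4);
\foreach \x in {-2,0,2}{\fill[gray!25] (\x-0.45,-0.45) rectangle (\x+0.45,0.45);}
\draw[very thick] (-4,0)--(-0.15,0) (0.15,0)--(4,0);
\draw[very thick] (-1,0)--(-1,2.4)--(1,2.4)--(1,0);
\draw[thick,dashed] (-2,-1.1) rectangle (2,3.1);
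\draw[thick,dashed] (0,-4)--(0,1.2) (0,3.1)--(0,4);
\draw[thick,dashed] (0,1.65) circle (0.45);
\draw[thick,dashed] (0.45,-2.2) circle (0.45);
\node at (-2.75,0.45) {$e_1$};
\node at (2.8,0.45) {$e_3$};
\node at (0.65,-0.6) {$f$};
\end{tikzpicture}
\caption{A switch in the off state, not to scale. Solid paths are open and dashed paths are closed. The shaded squares are $S_1$, $S_2$ and $S_3$. Opening a closed gate $f$ of $S_2$ cuts off the long arch.}\label{fig}
\end{figure}

Fix a small $\eta>0$. Constants may depend on $\eta$, except those in exponents such as $L^{C\eta}$. Take a tile $[-u,u]^2$ with $u\ge L^\eta/2$, and put $w=uL^{-\eta/2}$. Let $S_1,S_2,S_3$ be the squares of half-side $w$ centred at $(-4w,0)$, $(0,0)$ and $(4w,0)$. The pattern of Fig.~\ref{fig} consists of the following.

(i) $S_1$ and $S_3$ have open gates $e_1$ and $e_3$, and $S_2$ has at least $N$ closed gates. We select $N$ of these and call them shortcuts.

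(ii) Open paths join, in order, the left side of the tile, the horizontal arms of $S_1,S_2,S_3$, and the right side. An open arch of height $u/4$ joins the link $S_1S_2$ to the link $S_2S_3$.

(iii) Closed paths join the upper arms of $S_1$ and $S_3$ above the arch, and the lower arms of all three squares. The resulting dual circuit is joined by closed paths to the top and bottom of the tile.

(iv) The upper arms of $S_2$ continue under the arch to height $u/8$. They are attached to a closed circuit around a square of side $cu$. The lower arms are attached to another such circuit.

Everything lies in the core of the tile, except for the four outgoing paths, which run through its wings. The corridors consist of $O(\log(u/w))$ rectangles of bounded shape, so the pattern has probability at least $L^{-C\eta}$.

The circuit in (iii) crosses no open bonds except $e_1$ and $e_3$. A self-avoiding open path with both ends outside the tile therefore either stays outside this circuit, or \emph{traverses} it exactly once, between $e_1$ and $e_3$. Any such traversal leaves $B(0,u/8)$. Once a shortcut is opened, there is a traversal inside $B(0,6w)$. Applying (A), and (B) with $e_1$ and $e_3$ closed, we see that opening any shortcut reduces the shortest traversal by a gain $g$ with
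\begin{equation}\label{gain}
u^d\lesssim g\lesssim u^d .
\end{equation}

We now turn the pattern into a fair coin. Call a configuration of the tile's core \emph{long} if it extends to the pattern, and fix its circuit and shortcuts by a deterministic rule. Link it to the $N$ \emph{short} configurations obtained by opening one shortcut. This graph is bipartite, because $S_2$ has a closed vertical crossing in one class and an open horizontal crossing in the other.

The degree of a short configuration is at most its number of gates in $S_2$, which is $\lesssim N$ by (C). After discarding a negligible set of long configurations, all degrees are at most $NL^\eta$. By K\"onig's edge-colouring theorem the links then split into at most $NL^\eta$ matchings, and each remaining long configuration occurs in $N$ of them. One matching therefore retains at least a fraction $L^{-\eta}$ of the remaining probability of the pattern. We fix this matching.

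A tile whose core belongs to a matched pair is a \emph{switch}. It is \emph{off} in the long state and \emph{on} in the short state. The event that a tile is an off switch with its four outgoing paths has probability $q\ge L^{-C\eta}$. Given the core, it is monotone in each wing as above. The two members of a pair are equally likely. So, given everything else, the states of switches in disjoint tiles are independent fair coins.

Let $u_j$ be the power of two nearest to $L^{j\eta}$, and let $M=\lceil L^{7\eta}\rceil$. For $L^{C_2\eta}\le t\le L^d$ put
\[
n=t^{1/d}L^{-3\eta},\qquad m=\max\{j:u_j\le nL^{-C_1\eta}\}.
\]
Here $C_1$ is chosen below, and $C_2$ is large enough to make $m\ge2$. Note that $m\le1/\eta$. Cut the plane into vertical strips of width $2u_m$, and fill them cyclically with tiles of half-side $u_1,\dots,u_m$. We write $g_j=u_j^d$, so that $tL^{-C\eta}\le g_{m-1}\le g_m\le t$.

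Two switches in $\Lambda$ are \emph{in series} if every self-avoiding open crossing of $\Lambda$ traverses both or neither. This relation does not depend on the states of any switches, since each can be traversed in both states.

\subsection{Long paths cannot avoid switches}

(E) \emph{Outside a negligible event, every stretch of $t$ bonds of $\gamma$ traverses $M$ off switches of each size $u_1,\dots,u_m$, all in series with each other.}

This is a multiscale version of the principle that a local modification shifts the critical point \cite{ag}. Shortcuts were used in a different way in Ref.~\cite{dhs}, to shorten the lowest crossing.

Say that a bond $e$ is \emph{tied} to a switch if $e$ and the gate $e_1$ of the switch are the only open bonds crossed by some dual circuit. A self-avoiding open path with distant ends then uses $e$ if and only if it traverses the switch. Call $e$ \emph{good} if it is tied to $M$ off switches of each size, with all tiles and circuits inside $B(e,\rho)$. Here $\rho=Kn$, with a constant $K$ to be chosen. The proof has four steps.

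\emph{Step 1: many switches in one square.} Fix $u=u_j$ and a square $S$ of half-side $R\ge n$. Let $Z$ count the off switches of size $u$ within distance $R/4$ of its centre whose outgoing paths continue, within the two strips, to the sides of $S$. By (F1) and (H),
\[
\langle Z\rangle\ge cq(R/u)^2\pi(u,R)\ge 2M
\]
if $C_1$ is large enough. Two tiles at distance $ku$ are both counted with probability at most $Cq^2\pi(u,R)\pi(u,ku)$. Equation~(\ref{sum}) gives $\langle Z^2\rangle\le C\langle Z\rangle^2$, and so $\PP(Z\ge M)\ge c$. This event is again monotone in each wing of $S$.

\emph{Step 2: most four-arm bonds are good.} Let $\mathcal F$ be the event that $e$ has four alternating arms to distance $\rho$. We show that for each $\epsilon_1>0$ there is a $K$ with
\begin{equation}\label{good}
\PP(\mathcal F,\ e\text{ not good})\le\epsilon_1\pi(\rho).
\end{equation}
It suffices to treat one size $u_j$. Put $K=100^{J+2}$. For $1\le i\le J$, let $T_i$ be the event that $e$ is tied to $M$ off switches of this size inside $B(e,100^{i+1}n)$. Let $T_0$ be empty, and put $p_i=\PP(\mathcal F\setminus T_i)/\pi(\rho)$.

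Reveal all bonds outside the annulus with radii $100^in$ and $100^{i+1}n$. This decides $T_{i-1}$. Next explore the interfaces across the innermost and outermost dyadic layers of the annulus, towards its middle, and reveal everything behind the faces. By (F1) and (F2), the probability that $\mathcal F$ occurs and the faces are not $\kappa$-separated is at most $\epsilon'\pi(\rho)$. Here $\epsilon'\to0$ as $\kappa\to0$, uniformly in $i$ and $J$.

Suppose the faces are separated and $\mathcal F$ is still possible. Then four alternating inner faces are connected to $e$, and four alternating outer faces are connected to distance $\rho$. Join them through the unrevealed middle. Lead one open arm through a square $S$ with $Z\ge M$, of size comparable to $100^in$, and attach the two closed arms of $S$ to those of $e$. By Step 1 and (F2) this has conditional probability at least $c(\kappa)$, and it produces $\mathcal F\cap T_i$. Therefore
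\[
p_i\le p_{i-1}-c(\kappa)\,(p_{i-1}-\epsilon').
\]
Thus $p_J\le2\epsilon'$ for large $J$, which proves Eq.~(\ref{good}).

\emph{Step 3: stability of four arms.} We follow Kesten \cite{kesten} and Ref.~\cite{gps18}. Mark bonds independently with probability $\delta$. Say that arms are \emph{available} if they occur after closing some subset of the marked bonds. Let $\hat\pi(r,R)$ be the probability that four alternating arms are available from $r$ to $R$.

Starting from such arms, restore the marked bonds between radii $4r$ and $R/4$ one at a time. If the arms survive, the original configuration has four arms from $4r$ to $R/4$. If not, some marked bond, at a radius $k$, merges two crossing clusters, and so has four arms of its own to distance $k/3$. By independence, this second case has probability at most
\begin{equation}\label{stab}
C\delta\sum_{k}k\,\hat\pi(r,k/3)\,\hat\pi(0,k/3)\,\hat\pi(2k,R).
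\end{equation}
If $\hat\pi\le C_3\pi$ for the annuli in this sum, (F1) gives
\[
\hat\pi(r,R)\le C\pi(r,R)\big[1+C_3^3\,\delta R^2\pi(R)\big].
\]
Take $C_3=2C$ and use induction, upwards in $R$ and downwards in $r$. We get $\hat\pi\le C_3\pi$ as long as $\delta R^2\pi(R)$ is below a small constant. In that range the expression (\ref{stab}) is at most $C\delta R^2\pi(R)\,\pi(r,R)$.

\emph{Step 4: good bonds block all long paths.} Fix $\epsilon>0$, take $\lambda$ from (F3), and let $\delta=\lambda/[r^2\pi(r)]$ with $r$ much larger than $\rho$. Step 3 applies up to the radius $r'=c_\lambda r$. Goodness always refers to the original configuration.

Suppose an open path without good bonds crosses the annulus with radii $r$ and $4r$. Close the marked good bonds between radii $2r$ and $3r$. The path survives. Now close the other marked bonds there, one at a time. Except with probability $\epsilon$, one of them destroys the last crossing. That bond is marked, is not good, and has four available arms to distance $r'$.

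Inside radius $4\rho$ around this bond, either the event in Eq.~(\ref{good}) occurs or the second case of Step 3 does. The probability of a crossing without good bonds is therefore at most
\begin{align*}
&\epsilon+Cr^2\delta\,\hat\pi(4\rho,r')\,\pi(\rho)\big[\epsilon_1+C\delta\rho^2\pi(\rho)\big]\\
&\qquad\le\epsilon+C_\lambda\big[\epsilon_1+(\rho/r)^c\big].
\end{align*}
Choosing $\epsilon$, then $\epsilon_1$, and then $r/\rho$, we make this as small as we wish, with $r/n$ independent of $L$. The event has dependence range $O(r)$. By Peierls' argument, outside a negligible event every open path in $\Lambda$ of diameter $nL^\eta$ contains a good bond.

By (B), a stretch of $t$ bonds of $\gamma$ has diameter at least $nL^{2\eta}$. By RSW, it is negligible that an open path of diameter $nL^{2\eta}/10$ stays within $3nL^\eta$ of $\partial\Lambda$. So the stretch has a piece of diameter $nL^\eta$ that is farther than $\rho$ from $\partial\Lambda$ and from both ends of the stretch. This piece contains a good bond, and the switches tied to that bond satisfy (E).

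\subsection{Near ties and the upper bounds}

Call a switch $\sigma$ of size $u_m$ \emph{rich} if it is in series with $M$ switches of each size. This property does not depend on the states. Let $W_\sigma$ be the length of the shortest crossing that avoids $\sigma$, minus that of the shortest self-avoiding crossing that traverses it. We only need the case where both exist.

Condition on everything except the states $\xi_i\in\{0,1\}$ of these $mM$ switches, with $\xi_i=1$ for on. A crossing traverses all of them or none, so
\[
W_\sigma=\text{const}+\sum_i g^{(i)}\xi_i .
\]
By Eq.~(\ref{gain}) we may assume that the gain $g^{(i)}$ of each switch of size $u_j$ lies between $g_jL^{-\epsilon}$ and $g_jL^\epsilon$, where $\epsilon$ is arbitrarily small compared with $\eta^2$. We claim that, for $j<m$ and up to a negligible term,
\begin{equation}\label{step}
\PP(0\le W_\sigma\le g_j)\le \frac{CL^{2\epsilon}g_j}{g_{j+1}}\,\PP(0<W_\sigma\le g_{j+1}).
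\end{equation}

The proof adapts the chain argument for the Littlewood-Offord problem \cite{erdos,lubell}. Fix the states of the other sizes. Start with the $M$ switches of size $u_j$ off, and turn them on in a uniformly random order. The probability of any event equals the mean of $\sum_i\binom Mi2^{-M}$, where the sum is over the times $i$ at which the event holds.

Times with $|i-M/2|>M^{2/3}$ have negligible total weight. At most $1+L^\epsilon$ times have $0\le W_\sigma\le g_j$. Any such time with $|i-M/2|\le M^{2/3}$ is followed by $k=\lfloor g_{j+1}/(2g_jL^\epsilon)\rfloor$ times with $0<W_\sigma\le g_{j+1}$. Since $d\le2$, we have $k\le M^{1/3}$. Successive binomial weights in this range have ratio $1+O(M^{-1/3})$, so each of these $k$ times has at least $c$ times the weight of time $i$. This proves Eq.~(\ref{step}).

Let $1\le x\le g_{m-1}$. Iterating Eq.~(\ref{step}) from the first $j$ with $g_j\ge x$ gives, up to a negligible term,
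\[
\PP(0\le W_\sigma\le x)\le L^{C\eta}\,\frac xt\,\PP(W_\sigma>0).
\]
If $W_\sigma>0$, then $\gamma$ traverses $\sigma$. By (A), $\gamma$ meets $\lesssim L^d/g_m$ tiles of size $u_m$. Averaging over the conditioning and summing over tiles, we obtain
\begin{equation}\label{ties}
\big\langle\#\{\sigma\text{ rich}:0\le W_\sigma\le x\}\big\rangle\le L^{d+C\eta}\,x/t^2 .
\end{equation}

Now let $e$ be a bond of $\gamma$ with $b\ge t$ and $x/2<\Delta l\le x$. For $x=1$ we also include $\Delta l=0$. The bypassed part of $\gamma$ contains a stretch of $t$ bonds that includes $e$. By (E), this stretch traverses a rich switch $\sigma$. The new path avoids $\sigma$, so $0\le W_\sigma\le x$.

By (D), or trivially when $x=1$, there are $\lesssim(t/x)\,x^{y/d}$ such bonds $e$ within $t$ steps of a given $\sigma$. Multiply by Eq.~(\ref{ties}) and divide by $l\gtrsim L^d$. The probability of choosing such a bond is then at most
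\[
L^{C\eta}x^{y/d}/t\le L^{C\eta}\,t^{\,y/d-1}.
\]
We sum over dyadic $x\le g_{m-1}$ and use Eq.~(\ref{upl}) for larger $\Delta l$. For $t<L^{C_2\eta}$ the same bound is trivial. Since $\eta$ is arbitrary, Eq.~(\ref{upb}) follows.

In a convergent outcome the loop has length $2b+\Delta l$. By (A) its area satisfies $A\lesssim(2b+\Delta l)^{2/d}$. Equations~(\ref{upl}) and (\ref{upb}) thus give the upper bounds in Eqs.~(\ref{length}) and (\ref{area}).

\subsection{Shortcuts and the lower bounds}

To show that closing a bond is costly, one must control all alternative routes. To show that opening a bond is profitable, one route suffices. We therefore count the reverse operation.

Let $L^{C_2\eta}\le t\le L^{d-\theta/2}$. By (A), $\gamma$ has $\gtrsim L^d/t$ disjoint stretches of $t$ bonds within the middle third of the rows. By (E), each traverses an off switch of size $u_m$. These switches are distinct, and each has $N\ge t^{y/d}L^{-C\eta}$ shortcuts. Opening one shortcut $f$ lowers $l$ by at least $tL^{-C\eta}$, by Eq.~(\ref{gain}).

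In the resulting configuration $f$ lies on every shortest path, and closing it gives $tL^{-C\eta}\le\Delta l<\infty$. The map that sends a pair (configuration, $f$) to the same pair with $f$ opened is injective, and it preserves probability because $p=1/2$. Since $l\lesssim L^d$, the perturbation selects one of the resulting pairs with probability at least
\begin{equation}\label{low}
t^{\,y/d-1}L^{-C\eta}.
\end{equation}

If the outcome for such a pair is divergent, the bypassed stretch runs from $f$ to the top or bottom row, so $b\gtrsim L^d$. By Eq.~(\ref{upb}) this has probability at most $L^{y-d+o(1)}$. For small $\eta$ this is much less than the bound (\ref{low}).

If the outcome is convergent, the loop is an open circuit through $f$. One of the two dual sites next to $f$ lies inside it, together with its whole closed cluster. By (iv), $A\ge cu_m^2\ge t^{2/d}L^{-C\eta}$.

Given a target length $t_0$ or a target area $a$, we apply this with $t=t_0L^{C'\eta}$ or $t=a^{d/2}L^{C'\eta}$, for a sufficiently large constant $C'$. Letting $\eta\to0$ gives the lower bounds in Eqs.~(\ref{length}) and (\ref{area}), and completes the proof.

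\section{Conclusion}

Flipping a bond of the shortest path in the critical diode network is statistically identical to closing one in bond percolation. Under assumption (H), the two rerouting exponents are fixed by the shortest-path and red-bond dimensions through Eq.~(\ref{main}). The accepted values $\nu=4/3$ and $d_{min}=1.13077(2)$ give $\alpha=1.33674(1)$ and $\beta=1.19039(1)$, with uncertainties three and two orders of magnitude below those of the direct measurements.

Our statements concern tail probabilities up to factors $L^{o(1)}$. They do not give amplitudes, scaling functions or a closed form for $d_{min}$. Finally, the closeness of $\beta$ to the watershed exponent $1.16\pm0.03$ \cite{fehr} led Ref.~\cite{hlh} to suggest a link between the two problems. Equation~(\ref{main}) accounts for $\beta$ without such a link.

\end{document}
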